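\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\sgn{\mathrm{sgn}}
\def\1{\mathbf{1}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\qed{\rule{0.2cm}{0.2cm}}

\begin{document}

\title{The BGK approximation with discontinuous flux:\\ a counterexample and a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convergence theorem of Berthelin and Vovelle for the BGK approximation of a scalar conservation law with discontinuous flux is false as stated. We give a counterexample, then prove the intended conclusion by one $L^1$ argument in two settings. It holds for all the fluxes that they allow, once the transmission condition at the discontinuity is corrected. It also holds for their unchanged equation, for a class of bell-shaped fluxes that includes the concave ones.
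\end{abstract}

\noindent{\it Keywords}: BGK model -- discontinuous flux -- transmission condition -- $L^1$ contraction
\medskip

\noindent{\bf Mathematics Subject Classification}: 35L65 -- 35F10

\section{Introduction}

This paper concerns the limit $\eps\to0$ in the problem
\begin{equation}\label{bgk}
\partial_t f^\eps+\partial_x(k(x)a(\xi)f^\eps)=\frac{\chi_{u^\eps}-f^\eps}{\eps},\qquad
u^\eps=\int_\R f^\eps d\xi,\qquad f^\eps|_{t=0}=\chi_{u_0},
\end{equation}
where $(t,x)\in Q=(0,T)\times\R$, $\xi\in\R$ and $\chi_u=\1_{(0,u)}-\1_{(u,0)}$. The datum $u_0\in L^1(\R)$ takes values in $[0,1]$. The coefficient $k$ equals $k_L$ for $x<0$ and $k_R$ for $x>0$, with $k_Lk_R>0$. The function $a$ is continuous, and $A(u)=\int_0^u a\,d\xi$ satisfies
\begin{equation}\label{hypA}
A\geq0\mbox{ on }[0,1],\qquad A(1)=0.
\end{equation}
The expected limit is the conservation law
\begin{equation}\label{scl}
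\partial_t u+\partial_x(k(x)A(u))=0,\qquad u|_{t=0}=u_0,
\end{equation}
with the entropy condition of Towers~\cite{To}, put in kinetic form in~\cite{BaV}.
\medskip

The main theorem of Berthelin and Vovelle \cite[Theorem~11]{BV} asserts that, under these hypotheses, $f^\eps\to\chi_u$ in $L^p(Q\times\R)$ for $1\leq p<\infty$, where $u$ is the unique entropy solution of \eqref{scl}. {\it This statement is false, so it cannot be proved at full strength.} Its proof rests on the bound $f^\eps\leq\chi_1$ of \cite[Theorem~3]{BV}, which is obtained by treating $\chi_1$ as a solution. But
$$\partial_x(ka\chi_1)=(k_R-k_L)\,a\chi_1\,\delta_0(x)\neq0,$$
and a density that crosses $x=0$ is multiplied by $k_L/k_R$ or by $k_R/k_L$. Theorem~\ref{th:counter} shows that the conclusion fails too. For $a(\xi)=\sin(2\pi\xi)\1_{[0,1]}(\xi)$ and $k_L>k_R>0$, mass crosses the interface at a rate bounded below independently of $\eps$, while the entropy solution has zero flux there.
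\medskip

Our aim is to recover the conclusion of \cite{BV}, for all the above $k$, $u_0$ and $p$. Theorem~\ref{th:cv} does so in two cases.
\begin{enumerate}
\item[(i)] The function $a$ satisfies only \eqref{hypA}, and \eqref{bgk} is corrected at $x=0$ by an {\it overflow rule}. This rule does nothing when $f^\eps\leq\chi_1$. Hence (i) also covers the original equation whenever the bound claimed in \cite{BV} holds.
\item[(ii)] Equation \eqref{bgk} is unchanged, and there are $b\in(0,1)$, $c_0\geq1$ and $\alpha>0$ such that
\begin{equation}\label{bell}
\begin{gathered}
a\geq0\mbox{ on }[0,b],\qquad a\leq0\mbox{ on }[b,\infty),\\
a\geq-\alpha\mbox{ on }[0,1],\qquad a\leq-\alpha\mbox{ on }[c_0,\infty).
\end{gathered}
\end{equation}
This holds if $A$ is concave on $[0,\infty)$ and not identically zero on $[0,1]$, for instance if $A(u)=u(1-u)$.
\end{enumerate}
The counterexample satisfies all of \eqref{bell} except the last inequality. We do not characterize all the functions $a$ for which the unchanged equation has the right limit.
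\medskip

Section~\ref{sec:bgk} treats the kinetic equation, Section~\ref{sec:limit} the limit problem, and Section~\ref{sec:cv} the counterexample and the convergence. All the estimates needed for compactness come from one inequality, Lemma~\ref{lem:kato}, which compares $f^\eps$ with a constant state, with its translates in $t$, and with its translates in $x$. This replaces the generalized solutions, weak traces and regularization of \cite{BV}. Two outside results on conservation laws are used in the proofs: Kruzhkov's local inequality~\cite{Kr}, and Panov's trace theorem~\cite{Pa}. The latter serves only for uniqueness among all entropy solutions. The convergence of the whole family $(f^\eps)$ is proved without it.
\medskip

Two remarks on earlier work are in order.
\begin{itemize}
\item The BGK model, its $L^1$ contraction and the entropies $|f-\chi_c|$ are due to Perthame and Tadmor~\cite{PT}, and we construct solutions by the same fixed point as \cite{BV}. The closest result to (i) that we know is by Holle~\cite{Ho}. He couples BGK equations at a junction by a nonlinear kinetic condition and proves convergence for concave, non-degenerate fluxes.
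\item Compactness through a time estimate and a singular mapping goes back to \cite{Te,To}; see \cite{Mi} for a recent use with degenerate fluxes and vanishing viscosity. The discussion of cases at the interface in Section~\ref{sec:limit} is the classical one \cite{KRT,AMG,AKR}.
\end{itemize}

{\bf Notation} The reflection $x\mapsto-x$ lets us assume $k_L,k_R>0$. We put $\underline k=\min(k_L,k_R)$, $\overline k=\max(k_L,k_R)$, $\lambda=\overline k/\underline k$ and $s^\pm=\max(\pm s,0)$. Differential inequalities are tested against non-negative functions in $C_c^\infty([0,T)\times\R)$, initial values included, and $\delta_0$ is the Dirac mass at $x=0$. We set
$$q(u,v)=\sgn(u-v)(A(u)-A(v)),\qquad S(u)=\int_0^u|a|\,d\xi,$$
so that
\begin{equation}\label{chi}
\begin{gathered}
\int|\chi_u-\chi_v|\,d\xi=|u-v|,\qquad \int a|\chi_u-\chi_v|\,d\xi=q(u,v),\\
\int|a||\chi_u-\chi_v|\,d\xi=|S(u)-S(v)|.
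\end{gathered}
\end{equation}

\section{The BGK equation}\label{sec:bgk}

\subsection{The balance equation}

Given a function $w(t,x)$, consider
\begin{equation}\label{bal}
\partial_tf+ka\,\partial_xf=\frac{\chi_w-f}{\eps},\qquad x\neq0.
\end{equation}
On each side of the interface, this is a linear O.D.E. along the lines $\dot x=ka(\xi)$. Over a time $\tau$ it gives
\begin{equation}\label{char}
f(\tau)=e^{-\tau/\eps}f(0)+\frac1\eps\int_0^\tau e^{-(\tau-s)/\eps}\chi_{w(s)}(\xi)\,ds,
\end{equation}
a convex combination of the starting value and of values of $\chi_w$. The fluxes that arrive at $x=0$ and that leave it are, respectively,
\begin{align*}
j_f(t,\xi)&=k_La^+f(t,0-,\xi)+k_Ra^-f(t,0+,\xi),\\
j^*_f(t,\xi)&=k_Ra^+f(t,0+,\xi)+k_La^-f(t,0-,\xi).
\end{align*}
Their values for $f=1$ are $\Gamma=k_La^++k_Ra^-$ and $\Gamma^*=k_Ra^++k_La^-$, and
\begin{equation}\label{gamma}
\Gamma-\Gamma^*=(k_L-k_R)a.
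\end{equation}

\begin{lemma}\label{lem:kato}
Let $f$ and $g$ be bounded solutions of \eqref{bal} associated with $w$ and $z$. For a.e. $\xi$,
\begin{multline}\label{kato}
\partial_t|f-g|+\partial_x(ka|f-g|)+\frac{|f-g|-|\chi_w-\chi_z|}{\eps}\\
\leq\big(|j^*_f-j^*_g|-|j_f-j_g|\big)\delta_0 .
\end{multline}
\end{lemma}

{\bf Proof:} Along a characteristic, $\eps\frac{d}{dt}|f-g|\leq|\chi_w-\chi_z|-|f-g|$. The coefficient of $\delta_0$ is the jump of $ka|f-g|$ at $x=0$. \qed

\subsection{Two transmission rules}

To close \eqref{bal}, one must give $j^*_f$ in terms of $j_f$. Equation \eqref{bgk} corresponds to the {\it free rule} $j^*_f=j_f$. It multiplies $f$ by $k_L/k_R$ on crossing to the right and by $k_R/k_L$ on crossing to the left, exactly as in \cite[Definition~2]{BV}.

The {\it overflow rule} $j^*_f=\cR j_f$ transmits whatever is compatible with $f\leq1$ and puts the excess in the lowest vacant levels $\xi$. Let $0\leq j\leq\Gamma\chi_1$. By \eqref{hypA} and \eqref{gamma}, $\int_0^1j\leq\int_0^1\Gamma^*$. There is therefore a smallest $\ell\in[0,1]$ such that
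\begin{equation}\label{level}
\int_0^\ell(\Gamma^*-j)^+d\xi=\int_0^1(j-\Gamma^*)^+d\xi .
\end{equation}
We set
$$\cR j=\Gamma^*\1_{(0,\ell)}+\min(j,\Gamma^*)\1_{(\ell,1)}.$$
Thus $0\leq\cR j\leq\Gamma^*\chi_1$, and $\cR j=j$ if $j\leq\Gamma^*$.

\begin{lemma}\label{lem:rule}
We have $\int\cR j\,d\xi=\int j\,d\xi$, $\|\cR j_1-\cR j_2\|_{L^1}\leq\|j_1-j_2\|_{L^1}$ and
\begin{equation}\label{tail}
\int_c^1(\cR j-j)\,d\xi\leq(k_L-k_R)^+A(c),\qquad0\leq c\leq1.
\end{equation}
\end{lemma}

{\bf Proof:} The first identity is \eqref{level}. If $j$ increases, the left integrand in \eqref{level} decreases and the right one increases, so $\ell$ and $\cR j$ increase. As in \cite{CT}, the contraction follows by integrating
$$|\cR j_1-\cR j_2|\leq\cR\max(j_1,j_2)-\cR\min(j_1,j_2).$$
If $c\geq\ell$, the left side of \eqref{tail} is non-positive. If $c<\ell$, it equals $\int_0^c(j-\Gamma^*)$, which is at most $\int_0^c(\Gamma-\Gamma^*)=(k_L-k_R)A(c)$. \qed

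\subsection{The Cauchy problem}

\begin{proposition}\label{prop:cauchy}
For each of the two rules, there is a unique $f^\eps\in C([0,T];L^1(\R^2))$ with $f^\eps(0)=\chi_{u_0}$ that obeys the rule and solves \eqref{bal} with $w=u^\eps=\int f^\eps d\xi$. It is non-negative, and $f^\eps\leq\chi_1$ for the overflow rule. Moreover,
\begin{equation}\label{mass}
\partial_tu^\eps+\partial_x\int kaf^\eps d\xi=0\quad\mbox{in }Q,
\end{equation}
and the $L^1(\R^2)$ distance between two solutions, or between a solution and its time translate, is non-increasing in $t$.
\end{proposition}

{\bf Proof:} Let $W=C([0,T];L^1(\R))$, restricted to $0\leq w\leq1$ for the overflow rule. Take $w\in W$. A characteristic meets $x=0$ at most once. Hence \eqref{char} determines $j_f$ from $\chi_{u_0}$, the rule gives $j_f^*$, and \eqref{char} then defines a solution $f[w]\in C([0,T];L^1(\R^2))$ of \eqref{bal}. It is non-negative if $w$ is, and $f[w]\leq\chi_1$ for the overflow rule.

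Integrate \eqref{kato} in $x$, then in $\xi$. For both rules the interface term is non-positive, so
\begin{equation}\label{gron}
\eps\frac d{dt}\|f-g\|_{L^1}+\|f-g\|_{L^1}\leq\|w-z\|_{L^1}.
\end{equation}
Thus $\Lambda\colon w\mapsto\int f[w]\,d\xi$ is a contraction of $W$, with ratio $1-e^{-T/\eps}$, and $u^\eps$ is its fixed point. For two solutions of the nonlinear equation, $\|w-z\|_{L^1}\leq\|f-g\|_{L^1}$, and \eqref{gron} gives the last assertion. Finally, \eqref{mass} follows from $\int j_f^*\,d\xi=\int j_f\,d\xi$. \qed
\medskip

{\bf Remark:} Every non-empty closed subset of $W$ that is invariant under $\Lambda$ contains $u^\eps$. This gives $u^\eps\geq0$ above, and we will use it for all pointwise bounds.

\begin{proposition}[Bound in $L^\infty$]\label{prop:bound}
Assume \eqref{bell} and take the free rule. There is $N\geq1$, independent of $\eps$ and $u_0$, such that $u^\eps\leq N$ and $f^\eps\leq\lambda\chi_N$.
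\end{proposition}

{\bf Proof:} We find $\bar w(x)\leq N$ such that $\{0\leq w\leq\bar w\}$ is invariant. Let $w$ be in this set, $f=f[w]$ and $y=|x|/(\eps k(x))$. By \eqref{char}, $f=0$ for $\xi\notin[0,N]$. Also $f\leq1$, except after a crossing into the side where $k=\underline k$, in which case
\begin{equation}\label{excess}
f\leq1+(\lambda-1)e^{-y/|a|}.
\end{equation}
In particular $f\leq\lambda\chi_N$.

If $k_L\leq k_R$, take $\bar w=1$ for $x>0$ and $\bar w=N:=c_0+\lambda-1$ for $x<0$. The levels $\xi>1$ do not move to the right, so $f\leq\chi_1$ for $x>0$. For $x<0$, these levels start from the value $0$, at $t=0$ or at $x=0$, and have travelled for a time at most $\eps y/|a|$. Together with \eqref{excess}, this gives, for $x<0$,
$$f\leq\chi_N+(\lambda-1)e^{-y/\alpha}\1_{(0,1)}-e^{-y/\alpha}\1_{(c_0,N)}.$$
Hence $\int f\,d\xi\leq N$.

If $k_L>k_R$, let $\beta>0$ be an upper bound of $a$ on $[0,1]$, and put
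$$N=c_0+(\lambda-1)(1+\beta/\alpha),\qquad s=(N-c_0)e^{-y/\beta}.$$
Take $\bar w=N$ for $x<0$, where $f\leq\chi_N$, and $\bar w=c_0+s$ for $x>0$. Let $x>0$. Only levels $\xi<1$ can have crossed, so \eqref{excess} gives
$$\int_0^{c_0}f\,d\xi\leq c_0+(\lambda-1)e^{-y/\beta}.$$
A level $\xi=c_0+\sigma$, $\sigma>0$, comes from the right with $|a|\geq\alpha$. It carries the value $0$ until it reaches the rescaled position $y+\beta\log(s/\sigma)$, where $\bar w=\xi$. So $f=0$ if $\sigma\geq s$, and $f\leq1-(\sigma/s)^{\beta/\alpha}$ otherwise. Therefore
$$\int_{c_0}^\infty f\,d\xi\leq s-\frac{s}{1+\beta/\alpha}=s-(\lambda-1)e^{-y/\beta}.$$
Adding the two bounds gives $\int f\,d\xi\leq\bar w$. \qed

\section{The limit problem}\label{sec:limit}

In this section the data are measurable with values in $[0,1]$, and need not be integrable.

\begin{definition}[Entropy solution]\label{def:sol}
A measurable function $u\colon Q\to[0,1]$ is an entropy solution of \eqref{scl} if, for all $c\in[0,1]$,
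\begin{equation}\label{ent}
\partial_t|u-c|+\partial_x(kq(u,c))\leq|k_L-k_R|A(c)\,\delta_0,
\end{equation}
with initial value $|u_0-c|$.
\end{definition}

Taking $c=0$ and $c=1$ shows that $u$ is a weak solution of \eqref{scl}.
\medskip

{\bf Remark:} This is the notion of solution of \cite[Definition~4]{BV}, where the flux is set to zero outside $[0,1]$. Indeed, integrating the two kinetic equations given there over $\xi>c$ and over $\xi<c$ turns them into
\begin{equation}\label{semi}
\partial_t(u-c)^\pm+\partial_x(kq^\pm(u,c))\leq(k_L-k_R)^\pm A(c)\,\delta_0,\qquad c\in\R.
\end{equation}
Here $2q^\pm(u,c)=q(u,c)\pm(A(u)-A(c))$, and the kinetic measures are the defects in \eqref{semi}. For $(u-1)^+$ and $u^-$ the flux and the right side vanish, so $0\leq u\leq1$. The sum of the two inequalities is \eqref{ent}. Conversely, \eqref{ent} and \eqref{scl} give \eqref{semi} by half-sum and half-difference, with equality for $c\notin[0,1]$. Differentiation in $c$ then returns the kinetic equations.

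\begin{theorem}[Uniqueness]\label{th:uniq}
Let $u,v$ be entropy solutions with data $u_0,v_0$, and let $M=\overline k\max_{[0,1]}|a|$. For $r>0$ and a.e. $t$,
\begin{equation}\label{cone}
\int_{|x|<r}|u-v|(t,x)\,dx\leq\int_{|x|<r+Mt}|u_0-v_0|\,dx.
\end{equation}
\end{theorem}

\subsection{Traces}

Let $N\geq1$. We say that $u\colon Q\to[0,N]$ {\it has traces} if there are measurable functions $u_L,u_R\colon(0,T)\to[0,N]$ such that
$$\lim_{h\to0}\frac1h\int_0^T\!\!\int_0^h|S(u(t,-x))-S(u_L(t))|+|S(u(t,x))-S(u_R(t))|\,dx\,dt=0.$$
It is enough that $S(u)$ has one-sided traces in this sense: take for $u_L,u_R$ their smallest preimages under $S$. By \eqref{chi},
$$|q(u,v)-q(u',v')|\leq|S(u)-S(u')|+|S(v)-S(v')|.$$
So if $u$ and $v$ have traces, $q(u,v)$ has the one-sided traces $q(u_L,v_L)$ and $q(u_R,v_R)$. This applies in particular to $q(u,c)$ and to $A(u)=q(u,0)$.

Panov's theorem (\cite[Theorem~1.4]{Pa}, in the form of \cite[Theorem~2.1 and Remark~2.3]{AKR}) gives the following, with no non-degeneracy condition on $A$: {\it if $u\colon Q\to[0,N]$ satisfies $\partial_t|u-c|+\partial_x(kq(u,c))\leq0$ in $\{x\neq0\}$ for all $c\in[0,N]$, then $u$ has traces.}

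For limits of the BGK equation we will obtain traces directly, from the following fact:
\begin{equation}\label{span}
S\mbox{ lies in the closed span of $1$ and the $q(\cdot,c)$, $c\in[0,N]$, in }C([0,N]).
\end{equation}
Indeed, $S'=a\,\sgn(a)$ and $\partial_uq(u,c)=a(u)\,\sgn(u-c)$. The functions $\sgn(\cdot-c)$ span the step functions, which approximate $\sgn(a)$ in $L^1(0,N)$.

\subsection{Proof of Theorem~\ref{th:uniq}}

Let $\cC\subset[0,1]$. We call $u\colon Q\to[0,N]$ a {\it $\cC$-solution} if it is a weak solution of \eqref{scl}, satisfies \eqref{ent} in $\{x\neq0\}$ for all $c\in[0,N]$, and satisfies \eqref{ent} on the whole line for $c\in\cC$. An entropy solution is a $\cC$-solution for every $N$ and $\cC$, and it has traces by Panov's theorem. Theorem~\ref{th:uniq} is therefore contained in the next statement.

\begin{proposition}\label{prop:comp}
Suppose either that $N=1$ and $\cC=[0,1]$, or that \eqref{bell} holds and $\cC=\{b\}$. Then two $\cC$-solutions with traces satisfy \eqref{cone}, with $M=\overline k\max_{[0,N]}|a|$.
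\end{proposition}

{\bf Proof:} Let $\omega_h(x)=\min(1,|x|/h)$. Test \eqref{scl} and \eqref{ent} with $\theta(t)(1-\omega_h(x))$ and let $h\to0$. For a.e. $t$ and all $c\in\cC$, we get
$$F_u:=k_LA(u_L)=k_RA(u_R),\qquad k_Rq(u_R,c)-k_Lq(u_L,c)\leq|k_L-k_R|A(c).$$
Writing out $q$ gives, for $c\in\cC$,
\begin{align}
u_R\leq c\leq u_L&\ \Longrightarrow\ F_u\geq\underline kA(c),\label{G1}\\
u_L\leq c\leq u_R&\ \Longrightarrow\ F_u\leq\overline kA(c).\label{G2}
\end{align}
The same holds for $v$.

On each side of the interface, $u$ and $v$ are entropy solutions of a conservation law with constant coefficient. Kruzhkov's doubling of variables~\cite{Kr} gives
\begin{equation}\label{kruz}
\partial_t|u-v|+\partial_x(kq(u,v))\leq0
\end{equation}
in $\{x\neq0\}$, with initial value $|u_0-v_0|$. Multiplying test functions by $\omega_h$, we see that \eqref{kruz} holds on the whole line as soon as
$$\Delta:=k_Rq(u_R,v_R)-k_Lq(u_L,v_L)\leq0\quad\mbox{for a.e. }t.$$
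Integration over a cone then gives \eqref{cone}. Now
$$\Delta=\big(\sgn(u_R-v_R)-\sgn(u_L-v_L)\big)(F_u-F_v).$$
If $\Delta>0$, then, after exchanging $u$ and $v$ if necessary,
\begin{equation}\label{bad}
F_u>F_v,\qquad u_L<v_L,\qquad v_R<u_R.
\end{equation}

Suppose $\cC=[0,1]$ and $N=1$. Each of the four possible cases contradicts \eqref{bad}.
\begin{itemize}
\item If $k_L\leq k_R$ and $v_R\leq u_L$, then \eqref{G1} gives $F_v\geq k_LA(u_L)=F_u$.
\item If $k_L\leq k_R$ and $v_R>u_L$, then \eqref{G2} gives $F_u\leq k_RA(v_R)=F_v$.
\item If $k_L>k_R$ and $u_R\leq v_L$, then \eqref{G1} gives $F_v\geq k_RA(u_R)=F_u$.
\item If $k_L>k_R$ and $u_R>v_L$, then \eqref{G2} gives $F_u\leq k_LA(v_L)=F_v$.
\end{itemize}

Suppose now \eqref{bell} and $\cC=\{b\}$. Since $A$ is non-decreasing on $[0,b]$ and non-increasing on $[b,N]$, \eqref{bad} forces $v_R<b<v_L$. Then \eqref{G1} gives $F_v\geq\underline kA(b)\geq F_u$, again a contradiction. \qed

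\section{Convergence of the BGK approximation}\label{sec:cv}

\subsection{A counterexample}

\begin{theorem}\label{th:counter}
Let $a(\xi)=\sin(2\pi\xi)\1_{[0,1]}(\xi)$ and $k_L>k_R>0$. Put $r=k_LT$, $\kappa=(k_L-k_R)/\pi$ and $u_0=\1_{(-2r,2r)}$. For all $\eps>0$ and $t\in[0,T]$, the solution of \eqref{bgk} satisfies
\begin{equation}\label{leak}
\int_0^ru^\eps(t,x)\,dx\geq r+\kappa t,\qquad\int_{-r}^0u^\eps(t,x)\,dx\leq r-\kappa t.
\end{equation}
If $u$ is the entropy solution of \eqref{scl}, then no sequence $f^{\eps_n}$ converges to $\chi_u$ in any $L^p(Q\times\R)$, even weakly.
\end{theorem}

This $a$ is continuous and satisfies \eqref{hypA}. It vanishes outside $[0,1]$, so it does not matter whether the flux is truncated as in \cite[Section~3]{BV}.
\medskip

{\bf Proof:} Consider the subsets of $Q$
$$U=\{k_Lt<|x|<2r-k_Lt\},\qquad V=\{-2r+k_Lt<x<0\}.$$
The set of $w\in W$ such that $w\geq0$, $w=1$ on $U$ and $w\geq1/2$ on $V$ is closed and contains $u_0$. Let $w$ be in this set. All speeds are at most $k_L$, so a backward characteristic from $U$ stays in $U$, and \eqref{char} gives $f[w]=\chi_1$ there. For $0<\xi<1/2$ we have $a(\xi)>0$, so a backward characteristic from $V$ stays in $V$, and $f[w]=1$ there. The set is thus invariant, and these two identities hold for $f^\eps$.

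The flux in \eqref{mass} therefore equals $kA(1)=0$ near $x=\pm r$, for $t<T$. At $x=0$, we have $f^\eps(t,0-,\xi)=1$ where $a>0$. Where $a<0$, we have $f^\eps(t,0+,\xi)\leq1$, because these characteristics have not yet crossed. Since $\int a^+=\int a^-=1/\pi$, the flux at $x=0$ is
$$k_L\int a^+f^\eps(t,0-,\xi)\,d\xi-k_R\int a^-f^\eps(t,0+,\xi)\,d\xi\geq\kappa.$$
Integrating \eqref{mass} over $(0,r)$ and over $(-r,0)$ gives \eqref{leak}.

As $u\leq1$, the first inequality already excludes convergence in $L^1$. Moreover, \eqref{cone} with the entropy solution $v=1$ shows that $u=1$ for $|x|<r$. The second inequality then gives
$$\int_0^T\!\!\int_{-r}^0\int_0^1(\chi_u-f^\eps)\,d\xi\,dx\,dt\geq\frac{\kappa T^2}{2},$$
which excludes weak convergence in every $L^p$. \qed

\subsection{The convergence theorem}

\begin{theorem}\label{th:cv}
Assume \eqref{hypA}, and let $u_0\in L^1(\R)$, $0\leq u_0\leq1$. Let $f^\eps$ be either
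\begin{enumerate}
\item[(i)] the solution given by the overflow rule, or
\item[(ii)] the solution of \eqref{bgk}, assuming in addition \eqref{bell}.
\end{enumerate}
Then \eqref{scl} has a unique entropy solution $u$, and $f^\eps\to\chi_u$ in $L^p(Q\times\R)$ as $\eps\to0$, for $1\leq p<\infty$.
\end{theorem}

{\bf Proof:} In case (i) let $N=1$ and $\cC=[0,1]$. In case (ii) take $N$ from Proposition~\ref{prop:bound} and let $\cC=\{b\}$. In both cases $0\leq u^\eps\leq N$ and $0\leq f^\eps\leq\lambda\chi_N$. Constants $C$ do not depend on $\eps$.

Until Step~6, $u_0$ is a step function supported in some interval $[-r,r]$. By \eqref{char}, $\Lambda$ preserves the condition that $w=0$ for $|x|>r+Mt$, where $M=\overline k\max_{[0,N]}|a|$. So all the $f^\eps$ vanish outside a fixed rectangle $\Omega=(0,T)\times(-R,R)$.
\medskip

{\bf Step 1. Comparison with constants.} For $c\in[0,N]$, set
$$E_c=\int|f^\eps-\chi_c|\,d\xi,\qquad\Phi_c=\int a|f^\eps-\chi_c|\,d\xi,\qquad D_c=E_c-|u^\eps-c|\geq0.$$
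The function $\chi_c$ need not obey the transmission rule, but it solves \eqref{bal} with $w=c$. Writing $j,j^*$ for the interface fluxes of $f^\eps$, Lemma~\ref{lem:kato} gives
\begin{equation}\label{main}
\begin{gathered}
\partial_tE_c+\partial_x(k\Phi_c)+\frac{D_c}\eps\leq B_c\,\delta_0,\\
B_c=\int\big(|j^*-\Gamma^*\chi_c|-|j-\Gamma\chi_c|\big)\,d\xi.
\end{gathered}
\end{equation}
The functions $E_c$, $\Phi_c$, $B_c$ are bounded uniformly in $\eps$. We claim that
\begin{equation}\label{Bc}
B_c\leq|k_L-k_R|A(c)\quad\mbox{for }c\in\cC.
\end{equation}
In case (ii), $j^*=j$, so $B_b\leq\int_0^b|\Gamma-\Gamma^*|=|k_L-k_R|A(b)$. In case (i), the bounds $0\leq j\leq\Gamma\chi_1$ and $0\leq j^*\leq\Gamma^*\chi_1$ determine the signs in $B_c$. Since $\int j^*=\int j$, we get
$$B_c=(k_R-k_L)A(c)+2\int_c^1(j^*-j)\,d\xi,$$
and \eqref{Bc} follows from \eqref{tail}.
\medskip

{\bf Step 2. Translation in time.} The jumps of $u_0$ and the point $0$ cut $\R$ into finitely many open intervals. On such an interval $I$, $u_0$ is a constant $c$, so $E_c$ vanishes at $t=0$. As $\Phi_c$ is bounded, \eqref{main} gives $\int_IE_c(h,x)\,dx\leq Ch$. We sum over $I$ and use Proposition~\ref{prop:cauchy}:
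\begin{equation}\label{time}
\|f^\eps(t+h)-f^\eps(t)\|_{L^1}\leq\|f^\eps(h)-\chi_{u_0}\|_{L^1}\leq Ch.
\end{equation}

{\bf Step 3. Relaxation and $BV$ bound.} By \eqref{main},
$$\mu_c:=B_c\delta_0-\partial_tE_c-\partial_x(k\Phi_c)\geq D_c/\eps$$
is a non-negative measure. Since $E_c,\Phi_c,B_c$ are bounded, testing with a cut-off function gives $\mu_c(\Omega)\leq C$. By \eqref{time}, $\partial_tE_c$ and $\partial_t\Phi_c$ are also measures of mass at most $C$. Hence
\begin{equation}\label{bv}
\|k\Phi_c\|_{BV(\Omega)}\leq C,\qquad\|D_c\|_{L^1(\Omega)}\leq C\eps.
\end{equation}
Let $d^\eps=\int|f^\eps-\chi_{u^\eps}|\,d\xi$. For every $c$, we have $d^\eps\leq E_c+|u^\eps-c|=D_c+2|u^\eps-c|$. If $(c_i)$ is a finite $\eta$-net of $[0,N]$, it follows that $d^\eps\leq2\eta+\sum_iD_{c_i}$. Letting $\eps\to0$, then $\eta\to0$, we obtain
\begin{equation}\label{relax}
d^\eps\to0\quad\mbox{in }L^1(Q).
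\end{equation}

{\bf Step 4. Translation in space.} Let $\eps$ run through a sequence tending to $0$. We have $|\Phi_c-q(u^\eps,c)|\leq Cd^\eps$. By \eqref{bv} and \eqref{relax}, the sequence $q(u^\eps,c)$ is relatively compact in $L^1(\Omega)$ for each $c$. By \eqref{span}, so is $S(u^\eps)$, which vanishes outside $\Omega$.

Let $\phi\in C_c^\infty(\R\setminus\{0\})$, $0\leq\phi\leq1$, and let $\tau_h$ be the translation by $h$ in $x$. For small $h$, $\tau_hf^\eps$ solves the same equation as $f^\eps$ near the support of $\phi$, so \eqref{kato} holds there with $g=\tau_hf^\eps$. By \eqref{chi}, its flux is controlled by
$$\int|a||\tau_hf^\eps-f^\eps|\,d\xi\leq|\tau_hS(u^\eps)-S(u^\eps)|+C(d^\eps+\tau_hd^\eps).$$
Integrating \eqref{kato} against $\phi$ therefore gives, for all $t$,
\begin{multline*}
\int\phi\,|\tau_hu^\eps-u^\eps|(t,x)\,dx\leq\|\tau_hu_0-u_0\|_{L^1}\\
+C_\phi\|\tau_hS(u^\eps)-S(u^\eps)\|_{L^1(Q)}+C_\phi\|d^\eps\|_{L^1(Q)}.
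\end{multline*}
The first two terms on the right tend to $0$ with $h$, uniformly along the sequence. The third tends to $0$ along the sequence, and finitely many terms do not affect compactness. With \eqref{time} and the bound $0\leq u^\eps\leq N\1_\Omega$, the Kolmogorov--Riesz theorem gives a subsequence such that $u^\eps\to u$ in $L^1(Q)$. By \eqref{relax}, $f^\eps\to\chi_u$ in $L^1(Q\times\R)$.
\medskip

{\bf Step 5. Identification of the limit.} Passing to the limit in \eqref{mass} and \eqref{main}, and using \eqref{Bc}, we find that $u$ is a $\cC$-solution. By \eqref{bv}, each $kq(u,c)$ belongs to $BV(\Omega)$, hence has one-sided traces at $x=0$. By \eqref{span} the same is true of $S(u)$, so $u$ has traces. Proposition~\ref{prop:comp} shows that $u$ does not depend on the subsequence, and the whole family converges.

In case (i), $u$ is an entropy solution by definition. In case (ii), Proposition~\ref{prop:comp} shows that $u$ equals the entropy solution with traces just obtained in case (i).
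\medskip

{\bf Step 6. General data.} Let $u_0^n\to u_0$ in $L^1$, where the $u_0^n$ are compactly supported step functions with values in $[0,1]$. By Proposition~\ref{prop:cauchy}, the corresponding solutions satisfy
$$\|f^{\eps,n}-f^\eps\|_{L^1(Q\times\R)}\leq T\|u_0^n-u_0\|_{L^1}\quad\mbox{for all }\eps.$$
Their limits $\chi_{u^n}$ thus form a Cauchy sequence. So $u^n$ converges in $L^1(Q)$ to some $u$, which satisfies \eqref{ent}, and $f^\eps\to\chi_u$ in $L^1(Q\times\R)$. Since $|f^\eps-\chi_u|\leq\lambda$, the convergence holds in $L^p$ for all finite $p$. Uniqueness of $u$ is Theorem~\ref{th:uniq}. \qed
\bigskip

{\bf Remark:} Steps 2--4 cannot be replaced by the reduction theorem \cite[Theorem~7]{BV}, according to which every generalized solution has the form $\chi_u$. That assertion is also false. Take $a$ as in Theorem~\ref{th:counter}, $k_L<k_R$ and $u_0=\frac12\1_{(-1,0)}$. Let $w$ be the Kruzhkov solution of $\partial_tw+\partial_yA(w)=0$ with $w(0,y)=u_0(k_Ly)$, and set
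$$f(t,x,\xi)=\frac{k_L}{k(x)}\,\chi_{w(t,x/k(x))}(\xi).$$
The change of variable $y=x/k(x)$ in the kinetic formulation~\cite{LPT} of $w$ gives $\partial_tf+\partial_x(kaf)=\partial_\xi m$ and $f(0)=\chi_{u_0}$, with $m\geq0$ supported in $\{0\leq\xi\leq1\}$. Moreover $0\leq f\leq\chi_1$, and $f$ is non-increasing in $\xi>0$. So $f$ satisfies \cite[Definition~6]{BV} with $m_\pm=m$. But the flux of $w$ through $y=0$ is initially $A(1/2)>0$, so $f$ takes the value $k_L/k_R\in(0,1)$ on a set of positive measure.

\begin{thebibliography}{99}

\bibitem{AMG} Adimurthi, S. Mishra and G. D. Veerappa Gowda, Optimal entropy solutions for conservation laws with discontinuous flux-functions, {\it J. Hyperbolic Differ. Equ.} 2 (2005), 783--837.

\bibitem{AKR} B. Andreianov, K. H. Karlsen and N. H. Risebro, A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux, {\it Arch. Ration. Mech. Anal.} 201 (2011), 27--86; arXiv:1004.4104.

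\bibitem{BaV} F. Bachmann and J. Vovelle, Existence and uniqueness of entropy solution of scalar conservation laws with a flux function involving discontinuous coefficients, {\it Comm. Partial Differential Equations} 31 (2006), 371--395.

\bibitem{BV} F. Berthelin and J. Vovelle, A BGK approximation to scalar conservation laws with discontinuous flux, arXiv:1003.4155 (2010). Statements and numbering refer to this version.

\bibitem{CT} M. G. Crandall and L. Tartar, Some relations between nonexpansive and order preserving mappings, {\it Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem{Ho} Y. Holle, Entropy dissipation at the junction for macroscopic traffic flow models, arXiv:2105.15003 (2021).

\bibitem{KRT} K. H. Karlsen, N. H. Risebro and J. D. Towers, $L^1$ stability for entropy solutions of nonlinear degenerate parabolic convection-diffusion equations with discontinuous coefficients, {\it Skr. K. Nor. Vidensk. Selsk.} (2003), no.~3, 1--49.

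\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, {\it Mat. Sb.} 81(123) (1970), 228--255.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, {\it J. Amer. Math. Soc.} 7 (1994), 169--191.

\bibitem{Mi} D. Mitrovi\'c, Multidimensional scalar conservation laws with discontinuous flux: well-posedness without non-degeneracy, arXiv:2607.17310 (2026).

\bibitem{Pa} E. Yu. Panov, Existence of strong traces for quasi-solutions of multidimensional conservation laws, {\it J. Hyperbolic Differ. Equ.} 4 (2007), 729--770.

\bibitem{PT} B. Perthame and E. Tadmor, A kinetic equation with kinetic entropy functions for scalar conservation laws, {\it Comm. Math. Phys.} 136 (1991), 501--517.

\bibitem{Te} B. Temple, Global solution of the Cauchy problem for a class of $2\times2$ nonstrictly hyperbolic conservation laws, {\it Adv. in Appl. Math.} 3 (1982), 335--375.

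\bibitem{To} J. D. Towers, A difference scheme for conservation laws with a discontinuous flux: the nonconvex case, {\it SIAM J. Numer. Anal.} 39 (2001), 1197--1218.

\end{thebibliography}

\end{document}
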